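# A short proof of Teruya's theorem on normal intermediate subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teruya proved that an intermediate subfactor $K$ of an irreducible depth two inclusion $N\subset M$ is normal if and only if $N\subset K$ and $K\subset M$ both have depth two. We prove this, and its two one-sided refinements, directly from the basic construction. One implication is a compression by the Jones projection of $K$. The other is one application of a conditional expectation. No Hopf algebras, fusion of bimodules or Frobenius reciprocity are needed.

## 1. The theorem

Let $N\subset K\subset M$ be II$_1$ factors with $[M:N]<\infty$. Let $N\subset M\subset M_1\subset M_2$ be the Jones tower, with Jones projections $e_N\in M_1$ and $e_M\in M_2$. Let $K_1\subset M_1$ be the basic construction of $K\subset M$. Put
$$A=N'\cap M_1,\qquad B=M'\cap M_2 .$$
Let $e\in A$ and $f\in B$ be the Jones projections of $K\subset M$ and $K_1\subset M_1$.

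Throughout, **a product $XY$ of sets denotes the linear span of the products $xy$**, with no closure taken. The inclusion $N\subset M$ has *depth two* if $N'\cap M_2=Ae_MA$. This means depth at most two, so trivial inclusions are included.

Following Teruya, when $N'\cap M=\mathbb C$ we call $K$ *normal* if $e$ is central in $A$ and its Fourier transform $\mathcal F(e)$ is central in $B$.

**Theorem** (Teruya [T]). *Suppose that $N'\cap M=\mathbb C$ and that $N\subset M$ has depth two. Then:*

*(a) $N\subset K$ has depth two if and only if $e$ is central in $A$.*

*(b) $K\subset M$ has depth two if and only if $f$ is central in $B$.*

*(c) $N\subset K$ and $K\subset M$ both have depth two if and only if $K$ is normal.*

*The three "only if" statements hold with no assumption on the depth of $N\subset M$.*

In the arXiv numbering of [T], these are Corollary 4.6 and Theorems 4.5, 4.7 and 3.10.

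### Previous proofs

Teruya deduces centrality from depth two by counting bimodule intertwiners with Frobenius reciprocity. For the converse he uses the Ocneanu–Szymański theorem [S] that $A$ and $B$ are dual Hopf C\*-algebras. He shows that $K'\cap K_1$ is a Hopf subalgebra with fixed point algebra $K$, and then uses the fact that such fixed point inclusions have depth two.

Intermediate subfactors also correspond to coideal subalgebras, by the Galois correspondence of Izumi–Longo–Popa [ILP] and Nikshych–Vainerman [NV]. David and Thiéry obtain (c) in that language [DT, Proposition 2.8.5]. One can alternatively compare multiplicities of sectors with the bound $n_\xi\le d(\xi)$ of [ILP, §3]. Each route known to me needs either the reconstruction of a Hopf algebra or the theory of bimodules or sectors.

### What is new

The contribution is the proof in §3, which needs neither theory. Its inputs are the elementary properties (B1) and (B2) of the basic construction listed below. Everything else it uses is proved here. The same argument gives a criterion for reducible inclusions (§4), which I have not found in the literature.

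The starting point, that depth two means $M_1=MA$, is well known; see [S], [NV], and the algebraic definition of depth two in [KN]. The device of applying a conditional expectation to such a factorization appears, for another purpose, in the proof of [NV, Theorem 4.3].

Section 5 recovers Teruya's Hopf algebra and group formulations. It is not used in the proof of the Theorem.

## 2. Standard facts

Write $\tau$ for the normalized trace and $E_P$ for the trace-preserving conditional expectation onto $P$. Let $P\subset Q$ be a finite index inclusion of II$_1$ factors, with basic construction $Q_1=JP'J$ on $L^2(Q)$. We use the following facts from [J] and [PP]; see also [GHJ].

**(B1)** $Q_1$ is a II$_1$ factor with $[Q_1:Q]=[Q:P]$. The relative commutants in the tower are finite dimensional, and $Q\subset Q_1$ is irreducible if $P\subset Q$ is. The Jones projection $e_P$ commutes with $P$, satisfies $e_Pxe_P=E_P(x)e_P$ for $x\in Q$, and has $E_Q(e_P)=[Q:P]^{-1}$. In particular, $x\mapsto xe_P$ is injective on $Q$.

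**(B2)** There are finitely many $m_i\in Q$ with $\sum m_ie_Pm_i^*=1$. Moreover $Q_1=Qe_PQ$, and $ze_P=[Q:P]\,E_Q(ze_P)e_P$ for $z\in Q_1$.

Suppose that $N'\cap M=\mathbb C$. For $a\in A$, the element $E_M(a)$ commutes with $N$, so it is a scalar. Hence $\tau(xa)=\tau(x)\tau(a)$ for $x\in M$, that is,
$$E_M(a)=\tau(a)1,\qquad E_A(x)=\tau(x)1\qquad(a\in A,\ x\in M).\tag{1}$$

In the irreducible case we also use, as Teruya does, the basic property of the Fourier transform [B], [O]. The Appendix verifies it from (B1) and (B2).

**(F)** $\mathcal F:A\to B$ is a linear bijection, and $\mathcal F(e)$ is a nonzero multiple of $f$.

## 3. The proof

**Lemma.** *A finite index inclusion $N\subset M$ has depth two if and only if $M_1=MA$. If it is irreducible, then $\dim A\le[M:N]$, with equality if and only if it has depth two.*

*Proof.* By (B2), $(N'\cap M_2)e_M=Ae_M$. So $Ae_MA$ is a self-adjoint ideal of the finite dimensional C\*-algebra $N'\cap M_2$. Let $p$ be its unit. Depth two means $p=1$.

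If $p=1$, then $M_1e_M\subset Ae_MM_1e_M=AMe_M$, so $M_1=AM$. If $M_1=AM$, then $M_2=M_1e_MM_1=Ae_MM_1$. Left multiplication by $p$ is the identity on this space, so $p=1$. Taking adjoints, $M_1=AM$ is equivalent to $M_1=MA$.

In the irreducible case, let $(a_i)$ be a $\tau$-orthonormal basis of $A$. By (1),
$$\Big(\sum_i a_ie_Ma_i^*\Big)ae_M=\sum_i a_i\,\tau(a_i^*a)\,e_M=ae_M\qquad(a\in A).$$
Hence $p=\sum_i a_ie_Ma_i^*$, and $\tau(p)=\dim A/[M:N]$. ∎

**Proof of the Theorem.** Since $eMe=Ke$ and $e_N\le e$, we have $eMe_N=Ke_N$ and $e_NMe=e_NK$. So $M_1=Me_NM$ gives
$$eM_1e=Ke_NK,\qquad M_1e=Me_NK=M\cdot eM_1e.\tag{2}$$
The first equality says that $eM_1e$, acting on $eL^2(M)=L^2(K)$, is the basic construction of $N\subset K$. The relative commutant of $N$ in it is $eAe$. By the Lemma,
$$N\subset K\text{ has depth two}\iff eM_1e=K\cdot eAe.\tag{3}$$

*(a), "if".* Suppose that $e$ is central in $A$, so that $Ae=eAe$. Compress $M_1=MA$ by $e$:
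$$eM_1e=eM\cdot Ae=eMe\cdot eAe=K\cdot eAe .$$
By (3), $N\subset K$ has depth two.

*(a), "only if".* Suppose that $N\subset K$ has depth two. By (2) and (3),
$$Ae\subset M_1e=M\cdot eAe .$$
Apply $E_A$. It is right $A$-linear and maps $M$ to the scalars by (1), so $Ae\subset eAe$. Thus $ae=eae$ for every $a\in A$. Taking adjoints gives $ea=eae$ as well, so $e$ is central. The depth of $N\subset M$ was not used here.

*(b).* By (F) and the dimension criterion of the Lemma, an irreducible inclusion has depth two exactly when its dual inclusion does. Thus $N\subset M$ has depth two if and only if $M\subset M_1$ does, and $K\subset M$ has depth two if and only if $M\subset K_1$ does. So (b) is (a) for the chain $M\subset K_1\subset M_1$.

*(c).* Combine (a), (b) and (F). ∎

## 4. Reducible inclusions

Without irreducibility, (a) is false. For $M=N\otimes \mathrm{Mat}_2(\mathbb C)$ and $K=N$, the projection $e$ has rank one in $A\cong\mathrm{Mat}_4(\mathbb C)$. The proof above shows what replaces centrality.

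**Proposition.** *Let $N\subset M$ have depth two, and put $R=N'\cap M$. Then $N\subset K$ has depth two if and only if $Ae=R\cdot eAe$.*

*Proof.* Statements (2) and (3) did not use irreducibility. If $Ae=R\cdot eAe$, then
$$eM_1e=eM\cdot Ae=eM\cdot eAe=K\cdot eAe.$$
Conversely, suppose that $N\subset K$ has depth two, so that $Ae\subset M\cdot eAe$. Since $E_M(A)=R$, we have $\tau(xa)=\tau(E_R(x)a)$ for $x\in M$ and $a\in A$. Hence $E_A(M)=R$, and applying $E_A$ gives $Ae\subset R\cdot eAe$. The reverse inclusion holds because $R\subset A$. ∎

## 5. The Hopf algebra and group formulations

Assume again that $N'\cap M=\mathbb C$. The algebra $A=N'\cap JN'J$ consists of the bounded $N$-bimodule maps of $L^2(M)$. They preserve the subspace $M$ by (B2), and we write $a(x)$ for this action. Likewise,
$$D=K'\cap K_1\subset A$$
consists of the bounded $K$-bimodule maps.

Recall that a unital subalgebra $L$ of a finite dimensional Hopf algebra $H$ with $\Delta(L)\subset L\otimes L$ is a Hopf subalgebra. Indeed, $\mathrm{Hom}(L,L)$ is a unital subalgebra of the finite dimensional convolution algebra $\mathrm{Hom}(L,H)$. It therefore contains the inverse $S|_L$ of the inclusion map.

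The first corollary is the first theorem in the introduction of [T].

**Corollary 1.** *Let $M=N\rtimes H$ for an outer action of a finite dimensional Hopf C\*-algebra $H$. Then $K=N\rtimes L$ for a Hopf C\*-subalgebra $L\subset H$ if and only if $e$ is central in $A$.*

*Proof.* As a left $N$-module, $M=N\otimes H$. Also $L^2(M)=L^2(N)\otimes H$ and $[M:N]=\dim H$. The dual action
$$\hat\varphi(nh)=\sum nh_{(1)}\varphi(h_{(2)})\qquad(\varphi\in H^*)$$
is by $N$-bimodule maps and embeds $H^*$ in $A$. By the dimension bound of the Lemma, its image is all of $A$.

In particular $e=\hat\psi$ for some $\psi\in H^*$. Hence $K=e(M)=NL$, where $L=e(H)=K\cap H$ is a unital \*-subalgebra. It is the only subspace of $H$ with $K=NL$. Since $\Delta(e(h))=\sum h_{(1)}\otimes e(h_{(2)})$, we have $\Delta(L)\subset H\otimes L$.

Now $e$ is central if and only if $A$ leaves $K$ invariant. This says that $\hat\varphi(L)\subset L$ for every $\varphi$, that is, $\Delta(L)\subset L\otimes H$. By the previous paragraph, this is equivalent to $\Delta(L)\subset L\otimes L$. ∎

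**Corollary 2** ([T, Proposition 3.4]). *Let $M=N\rtimes G$ for an outer action of a finite group, and let $K=N\rtimes G_0$ for a subgroup $G_0$. Then $K$ is normal if and only if $G_0$ is normal in $G$.*

*Proof.* As above, $A=\ell^\infty(G)$ acts by $nu_g\mapsto\varphi(g)nu_g$. So $N\subset M$ has depth two by the Lemma, and $e$ is central. By (b) and the Lemma, $K$ is normal if and only if $\dim D=[G:G_0]$. But $D$ consists of the functions constant on double cosets of $G_0$, and there are $[G:G_0]$ double cosets exactly when $G_0$ is normal. ∎

The last statement refers to the Hopf C\*-algebra structure that $A$ carries when $N\subset M$ has depth two [S]. This structure satisfies
$$a(xy)=\sum a_{(1)}(x)\,a_{(2)}(y),\qquad a(1)=\varepsilon(a)1\qquad(x,y\in M).\tag{4}$$
Like Teruya, we use the criterion that a Hopf subalgebra $D$ of a finite dimensional Hopf algebra $A$ is normal if and only if $AD^+=D^+A$, where $D^+=D\cap\ker\varepsilon$ [M, §3.4].

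**Corollary 3** ([T, Proposition 4.4 and Theorem 4.8]). *Let $N\subset M$ have depth two. Then $K\subset M$ has depth two if and only if $D$ is a Hopf subalgebra of $A$. Moreover, $K$ is normal if and only if $D$ is a normal Hopf subalgebra.*

*Proof.* By (4), $ax=\sum a_{(1)}(x)a_{(2)}$ in $M_1$. By (1), multiplication $M\otimes A\to M_1$ is injective. Hence (4) determines $\Delta$, and
$$DM\subset MD\iff\Delta(D)\subset A\otimes D .$$
Since $e\in D$ and $K_1=MeM$, the left side is equivalent to $K_1=MD$. By the Lemma, this says that $K\subset M$ has depth two.

The map $a\mapsto JaJ$ preserves $A$ and $D$. It reverses $\Delta$, by (4) and the formula $(JaJ)(x)=a(x^*)^*$. So the right side is equivalent to $\Delta(D)\subset D\otimes D$. This proves the first assertion.

For $d\in D$ and $k\in K$ we have $d(k)=k\,d(1)=\varepsilon(d)k$. So $de=\varepsilon(d)e$, and taking adjoints gives $ed=\varepsilon(d)e$. Hence $D^+=D(1-e)=(1-e)D$. The condition $AD^+=D^+A$ thus reads $A(1-e)=(1-e)A$, which says that $e$ is central. Together with the first assertion and (b), this proves the second. ∎

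## Appendix. Verification of (F)

Let $N'\cap M=\mathbb C$ and $\lambda=[M:N]^{-1}$. The Fourier transform is
$$\mathcal F(a)=\lambda^{-3/2}E_B(ae_Me_N).$$
The normalization plays no role. (The formula in the arXiv version of [T] has the two Jones projections transposed. What is used there is property (F).)

Say that $a\in A$ and $b\in B$ *correspond* if $ae_Me_N=be_N$. By the Jones relations $e_Me_Ne_M=\lambda e_M$ and $e_Ne_Me_N=\lambda e_N$, this is equivalent to $\lambda ae_M=be_Ne_M$. So, by (B1) and (B2), each $b$ corresponds to exactly one $a$, namely $\lambda^{-2}E_{M_1}(be_Ne_M)$.

Given $a\in A$, put $z=ae_Me_N\in N'$ and $b=\sum_i m_izm_i^*$, with $m_i\in M$ as in (B2). Every $y\in M$ satisfies $y=\sum_j m_jE_N(m_j^*y)=\sum_iE_N(ym_i)m_i^*$. Hence, for $x\in M$,
$$xb=\sum_{i,j}m_j\,z\,E_N(m_j^*xm_i)\,m_i^*=bx,\qquad be_N=\sum_i m_iE_N(m_i^*)\,z=z .$$
So $b$ lies in $B$ and corresponds to $a$.

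By (1) for $M\subset M_1$, we have $E_B(e_N)=\lambda$. Hence $\mathcal F(a)=\lambda^{-1/2}b$ whenever $a$ and $b$ correspond, and $\mathcal F$ is a bijection.

Finally, $e_M\le f$ gives $fe_Ne_M=fe_Nfe_M=E_{K_1}(e_N)e_M$. So $f$ corresponds to $\lambda^{-1}E_{K_1}(e_N)$. This element has trace $1$, commutes with $N$, and lies in $eK_1e=Ke$. Since $N'\cap K=\mathbb C$, it is a nonzero multiple of $e$. ∎
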